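\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Equivariant spectral asymptotics for Toeplitz operators by holomorphic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Spectral bounds on an invariant self-adjoint Toeplitz operator single out linear series in the powers of an ample line bundle. Paoletti proved that near any given point the level-$k$ Szeg\H{o} kernel is accounted for, up to $O(k^{-\infty})$, by a slowly shrinking spectral band around the classical energy of that point. We give a short proof of this theorem, in a slightly larger range. It assumes neither asymptotics nor decay estimates for the Szeg\H{o} kernel, and it does not use the Toeplitz calculus. The theorem follows from a moment bound, which we obtain from H\"ormander's $L^2$ inequality by taking powers of holomorphic sections as weights.
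\end{abstract}

\section{Introduction}

Let $(A,h)$ be a Hermitian holomorphic line bundle on a complex projective manifold $M$ of dimension $d\ge 1$, with curvature $-2i\omega$ for a K\"ahler form $\omega$. Write $\pi:X\to M$ for the unit circle bundle of $A^\vee$, $\alpha$ for its connection form, and $\partial_\theta$ for the generator of the circle action, so that $\alpha(\partial_\theta)=1$. We integrate on $M$ against $dV_M=\omega^d/d!$ and on $X$ against $(2\pi)^{-1}\alpha\wedge\pi^*dV_M$. Functions on $M$ are identified with invariant functions on $X$.

Put $D=-i\partial_\theta$. The eigenspace $\mathcal C^\infty(X)_k=\ker(D-k)$ is the space of smooth sections of $A^{\otimes k}$. The holomorphic sections form a subspace $H(X)_k$, with orthogonal projector $\Pi_k$, and $\Pi=\sum_{k\ge0}\Pi_k$ is the Szeg\H{o} projector. We ask which eigenvalues of a Toeplitz operator contribute to the kernel of $\Pi_k$ near a given point.

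Paoletti answered this question in \cite{p1}. His proof replaces the Toeplitz operator by a pseudodifferential operator $Q$ commuting with $\Pi$ \cite{bg}, composes a parametrix for $e^{i\tau Q}$ with the parametrix of \cite{bs} for $\Pi$, and ends with a Tauberian argument. The local spectral measures involved were studied further in \cite{p2} and by Zelditch and Zhou \cite{zz}, again by means of Fourier integral operators.

The shortest earlier route known to us is through the Agmon estimates of Kordyukov \cite{k}, as simplified by Deleporte \cite[Theorem 2]{d2}. For Toeplitz operators given by multiplication by a function, these localize eigensections at the scale $k^{-1/2}$, even with exponentially small errors. Deleporte's argument starts from the pointwise exponential decay of the Szeg\H{o} kernel \cite{de}. To reach the general operators of \cite{p1} one must also expand them in multiplication symbols, by the calculus of \cite{bg}. The proof below needs neither of these two inputs and treats the general case directly.

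We first fix the notation, which is that of \cite{p1}.

\begin{defn}
A first order invariant Toeplitz operator is an operator $T=\Pi P\Pi$, where $P$ is an $S^1$-invariant classical pseudodifferential operator of order one on $X$. Its \textit{reduced symbol} $\varsigma_T(x)$ is the value of the principal symbol of $P$ at the covector $\alpha_x$. It is a smooth function on $M$, real when $T$ is self-adjoint.
\end{defn}

\begin{defn}
For self-adjoint $T$, let $T_k$ be its restriction to $H(X)_k$, and let $(e_{kj})_j$ be an orthonormal basis of $H(X)_k$ with $T_ke_{kj}=\lambda_{kj}e_{kj}$. The \textit{spectral function} of $T_k$ is
$$
\mathcal T_k(\lambda,x',x'')=\sum_{j:\,\lambda_{kj}\le\lambda}e_{kj}(x')\,\overline{e_{kj}(x'')}.
$$
The same sum over all $j$ is the kernel $\Pi_k(x',x'')$.
\end{defn}

We write $x+(\theta,\mathbf v)$ for the point with Heisenberg coordinates $(\theta,\mathbf v)$ centered at $x$ \cite{sz}. All we need about these coordinates is that this point projects to within distance $O(\|\mathbf v\|)$ of $\pi(x)$.

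\begin{thm}\label{thm:main}
Let $T$ be a self-adjoint first order invariant Toeplitz operator, let $x\in X$, and put $m=\pi(x)$. Fix $c,S>0$, $0\le\xi<1/2$ and $0\le\varpi<1/2-\xi$, and let $e_k>c\,k^{-\xi}$. For $\theta,\theta'\in(-\pi,\pi)$ and $\mathbf w,\mathbf v\in T_mM$ of norm at most $Sk^\varpi$, put
$$
x'=x+\big(\theta,\mathbf w/\sqrt k\big),\qquad x''=x+\big(\theta',\mathbf v/\sqrt k\big).
$$
The following hold as $k\to+\infty$, uniformly in $\lambda,\theta,\theta',\mathbf w,\mathbf v$.
\begin{enumerate}
\item If $\lambda\le\varsigma_T(m)-e_k$, then $\mathcal T_k(\lambda k,x',x'')=O(k^{-\infty})$.
\item If $\lambda\ge\varsigma_T(m)+e_k$, then $\mathcal T_k(\lambda k,x',x'')=\Pi_k(x',x'')+O(k^{-\infty})$.
\end{enumerate}
\end{thm}

This is Theorem 1.1 of \cite{p1}, without the further hypothesis $\varpi\le1/6$ made there. The proof also shows that $x''$ may be any point of $X$. We shall deduce the theorem by Chebyshev's inequality from the following moment bound.

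\begin{prop}\label{prop:moments}
For each $N\ge1$ there are $C_N$ and $k_N$ such that, for all $x\in X$ and $k\ge k_N$,
$$
\sum_j\big(\lambda_{kj}-k\,\varsigma_T(x)\big)^{2N}\,|e_{kj}(x)|^2\le C_N\,k^N\,\Pi_k(x,x).
$$
\end{prop}

The idea is to measure the distance from $\pi(x)$ by holomorphic sections $s$ that vanish there. The weights $s^N$ and $\overline s^{\,N}$ have the same modulus, so we may use whichever is convenient. The first preserves holomorphy, which suits $P$. The second satisfies $\Pi\,\overline s^{\,N}\,\Pi=\Pi\,\overline s^{\,N}$, which suits $\Pi$.

Several ingredients have precedents. The last identity is classical. Coherent states serve as approximate eigenvectors in \cite{bms} and \cite{cp}. Deleporte \cite[\S3.2]{d1} localizes low-lying eigensections by bounding moments, which he computes with the star product. Berndtsson \cite{b} uses H\"ormander's inequality to compare a Toeplitz operator with a multiplication operator, and so finds the limiting moments of its global spectral measure. Lemma \ref{lem:projector} below is a polynomial version of known exponential estimates \cite{de,k}. What we contribute is its proof by holomorphic weights, and the resulting direct proof of Proposition \ref{prop:moments}.

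As in \cite{p1}, the theorem gives the growth of the linear series $V^{(k)}_{\lambda k}$ spanned by the $e_{kj}$ with $\lambda_{kj}\le\lambda k$.

\begin{cor}\label{cor:dim}
If $\{\varsigma_T=\lambda\}\subseteq M$ has measure zero, then
$$
\lim_{k\to+\infty}(\pi/k)^d\,\dim V^{(k)}_{\lambda k}=\mathrm{vol}\{\varsigma_T<\lambda\}.
$$
\end{cor}

\section{Preliminaries}

Let $\|\cdot\|$ be the norm of $L^2(X)$. We write $a\lesssim b$ if $a\le Cb$ for all large $k$. The constant and the threshold may depend on the fixed data and on the exponent $N$, but not on points of $X$ or on the functions being estimated.

Let $\nabla$ denote differentiation along $\ker\alpha$, and $\overline\partial_b$ its $(0,1)$ part. On $\mathcal C^\infty(X)_k$ these are the Chern connection and the $\overline\partial$ operator of $A^{\otimes k}$. We use three textbook facts.

\begin{itemize}
\item \textit{H\"ormander's inequality} (\cite{h}, \cite[\S1.5]{mm}):
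\begin{equation}\label{eqn:hormander}
\|\phi-\Pi_k\phi\|\lesssim k^{-1/2}\,\|\overline\partial_b\phi\|\qquad\big(\phi\in\mathcal C^\infty(X)_k\big).
\end{equation}
\item \textit{The Bochner--Kodaira identity} \cite[\S1.4]{mm}, which for holomorphic sections reads
\begin{equation}\label{eqn:bochner}
\nabla^*\nabla u=2dk\,u\qquad\big(u\in H(X)_k\big).
\end{equation}
\item \textit{The classical pseudodifferential calculus} on a closed manifold \cite[Chapters I--II]{sh}. Orders add and principal symbols multiply under composition, a commutator with a smooth function lowers the order by one, and operators of order zero are bounded on $L^2$. If $\Delta\ge0$ is a Riemannian Laplacian and $a>0$, then $(\Delta+a)^{r/2}$ has order $r$ and principal symbol $|\zeta|^r$.
\end{itemize}

Give $X$ the metric $\alpha^2+\pi^*g$, where $g$ is the K\"ahler metric. Its Laplacian is $\Delta=D^2+\nabla^*\nabla$. Setting $\Lambda=(\Delta+d^2)^{1/2}$, we get from (\ref{eqn:bochner})
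\begin{equation}\label{eqn:eigen}
\Lambda u=(k+d)\,u,\qquad\|\nabla u\|^2=2dk\,\|u\|^2\qquad\big(u\in H(X)_k\big).
\end{equation}
Since $\dim X=2d+1$, Sobolev's inequality gives $|u(x)|\lesssim\|\Lambda^{d+1}u\|\lesssim k^{d+1}\|u\|$. Taking $u=\Pi_k(\cdot,x)$, for which $u(x)=\|u\|^2=\Pi_k(x,x)$, we obtain the crude bound
\begin{equation}\label{eqn:crude}
\Pi_k(x,x)\lesssim k^{2d+2}.
\end{equation}

\begin{lem}\label{lem:pdo}
Let $G$ be a classical pseudodifferential operator of order $r$ on $X$. Then $\|Gu\|\lesssim k^r\|u\|$ for $u\in H(X)_k$. If $r=1$ and the principal symbol of $G$ vanishes at every $\alpha_x$, then $\|Gu\|\lesssim\sqrt k\,\|u\|$.
\end{lem}

\textit{Proof.} The first claim holds because $Gu=(k+d)^r\,G\Lambda^{-r}u$ and $G\Lambda^{-r}$ is bounded.

For the second, take horizontal vector fields $Y_1,\dots,Y_\nu$ that span $\ker\alpha$ at each point, and put $\eta_0=|\zeta|-\zeta(\partial_\theta)$ and $\eta_a=\zeta(Y_a)$ for $\zeta\in T^*X\setminus0$. On the unit cosphere bundle, $\eta_0$ vanishes only at the covectors $\alpha_x$. Near each of these, $2d$ of the functions $\eta_1,\dots,\eta_\nu$ are fiber coordinates centered on the section $\alpha$. By Taylor's formula near that section, division by $\eta_0$ away from it, and a partition of unity, the symbol of $G$ equals $\sum_{a=0}^\nu b_a\eta_a$ with each $b_a$ smooth and homogeneous of degree zero. Hence
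$$
G=B_0(\Lambda-D)+\sum_{a=1}^\nu B_aY_a+B',
$$
with $B_0,\dots,B_\nu,B'$ of order zero. By (\ref{eqn:eigen}), $(\Lambda-D)u=d\cdot u$ and $\|Y_au\|\lesssim\sqrt k\,\|u\|$.
\hfill Q.E.D.

\section{Proof of Theorem \ref{thm:main}}

Write $f=\varsigma_T$. Choose $p$ such that $A^{\otimes p}$ is very ample, and a basis $z_0,\dots,z_n$ of $H(X)_p$. The map $z=(z_0,\dots,z_n):X\to\mathbb C^{n+1}\setminus\{0\}$ then induces an embedding $M\subseteq\mathbb P^n$.

Given any $x\in X$, let $s_1(y),\dots,s_n(y)$ be the components of $z(y)$ along an orthonormal basis of $z(x)^\perp$. Each $s_i$ lies in $H(X)_p$, vanishes at $x$, and is a linear combination of the $z_a$ with coefficients of modulus at most one. Define
$$
\sigma_i=\sqrt k\,s_i,\qquad\rho=\max\{1,|\sigma_1|,\dots,|\sigma_n|\},\qquad\|\phi\|_N=\|\rho^N\phi\|.
$$
Directly from the definition,
\begin{equation}\label{eqn:norms}
\|\sigma_i^j\phi\|\le\|\phi\|_N\quad(0\le j\le N),\qquad\|\phi\|_N\le\|\phi\|+\sum_i\|\sigma_i^N\phi\|.
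\end{equation}
We have $\sum_i|s_i(y)|^2=|z(y)|^2\sin^2\beta$, where $\beta\in[0,\pi/2]$ is the Fubini--Study distance between $\pi(x)$ and $\pi(y)$. Since $f$ extends smoothly to $\mathbb P^n$, we also have $|f(y)-f(x)|\lesssim\beta$. As $|z|$ is bounded below, it follows that
\begin{equation}\label{eqn:lipschitz}
\sqrt k\,|f-f(x)|\lesssim\rho.
\end{equation}
Finally, let
$$
K=\Pi_k\delta_x=\sum_j\overline{e_{kj}(x)}\,e_{kj}
$$
be the coherent state at $x$, so that $\|K\|^2=\Pi_k(x,x)$.

\begin{lem}\label{lem:projector}
For every $N\ge0$ we have $\|K\|_N\lesssim\|K\|$, and $\|\Pi_k\phi\|_N\lesssim\|\phi\|_N$ for $\phi\in L^2(X)$.
\end{lem}

\textit{Proof.} Both claims are clear for $N=0$. Let $N\ge1$, let $\phi$ be either $\delta_x$ or a function in $L^2(X)$, and put $u=\Pi_k\phi$ and $l=k-Np$. Let $\sigma$ be one of the $\sigma_i$.

Multiplication by $\sigma^N$ maps $H(X)_l$ into $H(X)_k$, which is orthogonal to $\phi-u$. Therefore
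$$
\Pi_l\big(\overline\sigma^{\,N}u\big)=\Pi_l\big(\overline\sigma^{\,N}\phi\big).
$$
Moreover $\overline\sigma^{\,N}u\in\mathcal C^\infty(X)_l$, and since $u$ is holomorphic,
$$
\big|\overline\partial_b\big(\overline\sigma^{\,N}u\big)\big|=N\,|\sigma^{N-1}u|\,\big|\overline\partial_b\overline\sigma\big|\lesssim\sqrt k\,|\sigma^{N-1}u|.
$$
For large $k$ we have $l\ge k/2$, so (\ref{eqn:hormander}) at level $l$ gives
$$
\|\sigma^Nu\|=\|\overline\sigma^{\,N}u\|\lesssim\big\|\Pi_l\big(\overline\sigma^{\,N}\phi\big)\big\|+\|\sigma^{N-1}u\|.
$$
Summing over $i$ and using (\ref{eqn:norms}),
$$
\|u\|_N\lesssim\|u\|_{N-1}+\sum_i\big\|\Pi_l\big(\overline\sigma_i^{\,N}\phi\big)\big\|.
$$
If $\phi=\delta_x$ the last sum is zero, because $\sigma_i(x)=0$. If $\phi\in L^2(X)$ it is at most $n\|\phi\|_N$. Both claims follow by induction on $N$.
\hfill Q.E.D.

\begin{lem}\label{lem:operator}
For every $N\ge0$ and $u\in H(X)_k$,
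$$
\big\|\big(P-kf(x)\big)u\big\|_N\lesssim\sqrt k\,\|u\|_{N+1}.
$$
\end{lem}

\textit{Proof.} Put $R=P-fD$, so that $(P-kf(x))u=Ru+k(f-f(x))u$. The second summand satisfies the required bound by (\ref{eqn:lipschitz}). The symbol of $R$ vanishes at every $\alpha_y$, so $\|Ru\|\lesssim\sqrt k\,\|u\|$ by Lemma \ref{lem:pdo}. In view of (\ref{eqn:norms}), it remains to bound $\|\sigma^NRu\|$, where $\sigma=\sqrt k\,s$ and $s$ is one of the $s_i$.

Define $R_0=R$ and $R_{j+1}=sR_j-R_js$. The binomial formula for commutators gives
$$
\sigma^NRu=\sum_{j=0}^N\binom Nj\,k^{j/2}\,R_j\big(\sigma^{N-j}u\big).
$$
The operator $R_j$ has order $1-j$. It is a combination, with bounded coefficients, of the finitely many $j$-fold commutators of $R$ with the $z_a$, so Lemma \ref{lem:pdo} applies to it uniformly in $x$. The function $\sigma^{N-j}u$ lies in $H(X)_{k+(N-j)p}$ and has norm at most $\|u\|_N$. Hence the term $j=0$ has norm $\lesssim\sqrt k\,\|u\|_N$, and each term with $j\ge1$ has norm $\lesssim k^{j/2}k^{1-j}\|u\|_N\le\sqrt k\,\|u\|_N$.
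\hfill Q.E.D.

\bigskip

\textit{Proof of Proposition \ref{prop:moments}.} On $H(X)_k$ we have $T_k-kf(x)=\Pi_k(P-kf(x))$. The two lemmas therefore give, for each $j\ge0$,
$$
\big\|\big(T_k-kf(x)\big)u\big\|_j\lesssim\sqrt k\,\|u\|_{j+1}\qquad\big(u\in H(X)_k\big).
$$
Using this for $j=0,\dots,N-1$, and then Lemma \ref{lem:projector} for $K$, we obtain
$$
\big\|\big(T_k-kf(x)\big)^NK\big\|\lesssim k^{N/2}\,\|K\|_N\lesssim k^{N/2}\,\|K\|.
$$
Squaring and expanding in the basis $(e_{kj})$ yields the proposition.
\hfill Q.E.D.

\bigskip

We now return to the points $x,x',x''$ of the theorem. Let $J$ be the set of indices $j$ with $|\lambda_{kj}-kf(m)|\ge k\,e_k$. Both $\mathcal T_k(\lambda k,x',x'')$ in case 1 and $\Pi_k(x',x'')-\mathcal T_k(\lambda k,x',x'')$ in case 2 are sums of $e_{kj}(x')\overline{e_{kj}(x'')}$ over a subset of $J$. By the Cauchy--Schwarz inequality, their squared moduli are at most
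$$
E=\Pi_k(x'',x'')\,\sum_{j\in J}|e_{kj}(x')|^2.
$$
Now $|f(x')-f(m)|\lesssim k^{\varpi-1/2}=o(k^{-\xi})$. So for large $k$ every $j\in J$ satisfies $|\lambda_{kj}-kf(x')|\ge(c/2)\,k^{1-\xi}$. Proposition \ref{prop:moments} at the point $x'$, together with (\ref{eqn:crude}), gives
$$
E\lesssim k^{-2N(1-\xi)}\,k^N\,\Pi_k(x',x')\,\Pi_k(x'',x'')\lesssim k^{4d+4-N(1-2\xi)}.
$$
Since $\xi<1/2$ and $N$ is arbitrary, $E=O(k^{-\infty})$, with the stated uniformity.
\hfill Q.E.D.

\section{Proof of Corollary \ref{cor:dim}}

Here, and only here, we use that $(\pi/k)^d\,\Pi_k(x,x)\to1$ uniformly on $X$ \cite{t,z}. The functions $(\pi/k)^d\,\mathcal T_k(\lambda k,x,x)$ on $M$ are therefore uniformly bounded. By Theorem \ref{thm:main} with $\xi=0$, they tend to $1$ where $\varsigma_T<\lambda$ and to $0$ where $\varsigma_T>\lambda$. Their integrals are $(\pi/k)^d\dim V^{(k)}_{\lambda k}$, and dominated convergence finishes the proof.
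\hfill Q.E.D.

\section{Appendix}

A standard example shows that the exponents are sharp (compare \cite{zz}). Take $M=\mathbb P^1$ and $X=S^3\subset\mathbb C^2$, and let $P$ be $-i$ times the vector field that rotates the coordinate $z_1$. The eigensections are the normalized monomials $z_0^{k-j}z_1^j$, with eigenvalues $j$, and $\varsigma_T=|z_1|^2$. At a point where $\varsigma_T(x)=t\in(0,1)$,
$$
\frac{|e_{kj}(x)|^2}{\Pi_k(x,x)}=\binom kj\,t^j(1-t)^{k-j}.
$$
Proposition \ref{prop:moments} thus bounds the central moments of a binomial law, whose exact order is $k^N$. By the de Moivre--Laplace theorem, $\mathcal T_k(kt-c\sqrt k,x,x)/\Pi_k(x,x)$ has a positive limit for every $c$. Hence Theorem \ref{thm:main} fails for $\xi=1/2$, even with $\mathbf w=\mathbf v=\mathbf 0$.

\end{document}
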